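\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE \bf Limits on New Resonances under the} \\ \vspace{.12in}
{\LARGE \bf $\Upsilon$ Peaks from Bottomonium Mass Splittings} \\ \vspace{.12in}
{\LARGE \bf at the Large Hadron Collider}
\vskip 0.5in
\vskip 0.6in
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
A narrow di-muon resonance under one of the $\Upsilon(nS)$ peaks displaces the fitted
position of that peak, but leaves unchanged the mass splittings measured in di-pion
cascade decays. A lower bound on the displacement is derived that holds for any signal
strength, any level of flat background, and any line shape that is a centered mixture of
Gaussians. Applied to the splittings published by LHCb in both channels, it gives limits
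inside the mass windows that di-muon searches omit. A boson between 25 and 100 MeV from
the $\Upsilon(1S,2S,3S)$ has a di-muon yield below $(2.0,\,1.3,\,1.3)\%$ of that peak at
95\% confidence level. Closer to the peak the limits weaken inversely with the mass offset.
For spin-zero bosons with mass-proportional lepton couplings, the forward di-tau cross
section in the same mass ranges is below $(25,\,4.1,\,2.0)$ nb. This corresponds to total
cross sections of roughly $(130,\,20,\,10)$ nb, where values of many hundreds of nanobarns
have been proposed as a target for future tests of di-lepton universality. The limits need
neither tau reconstruction nor a matching of acceptances between lepton flavors.
\end{titlepage}

\section{Introduction}

A narrow peak in the di-muon mass spectrum is among the simplest signs of new physics at
the Large Hadron Collider (LHC), and searches for one now extend from below a GeV to
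several TeV. Their coverage is interrupted wherever the Standard Model (SM) has a narrow
di-muon resonance of its own. The production rates of these composite states cannot be
calculated accurately, so an excess on top of one of them cannot be recognized by counting
events. The most interesting gaps are those around the $\Upsilon(nS)$, $n=1,2,3$, since a
boson of that mass can also decay to di-tau final states.

Houghton, Lath, Reichert and Thomas \cite{HLRT} recently classified spin-zero bosons that
could occupy these gaps. They found di-tau cross sections of up to many hundreds of
nanobarns in total, and many nanobarns in a central fiducial region. To reach such bosons
they proposed a comparison of the integrated di-electron, di-muon and di-tau spectra. They
also explained that this comparison cannot be made with existing measurements, because the
kinematic acceptances depend on lepton flavor.

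In this paper we show that much of this territory can be tested with di-muon data that are
already published. Although the height of an $\Upsilon$ peak is not predicted, its
position is known extremely well. An unresolved boson pulls the fitted peak towards its own
mass. It has no such effect on the splittings measured in
$\Upsilon(2S) \to \Upsilon(1S)\pi^+\pi^-$ and $\Upsilon(3S) \to \Upsilon(2S)\pi^+\pi^-$,
where the pions identify a genuine bottomonium transition. LHCb has measured the splittings
both ways, as a contribution to spectroscopy \cite{LHCbMass}. The two determinations agree
within uncertainties of 0.1 to 0.2 MeV, while the peaks are some 50 MeV wide. A one percent
admixture of a new boson can be enough to spoil this agreement.

The relation between signal strength and peak displacement is derived in the next section.
It is then used to set limits that apply to a narrow boson of any spin, and these are
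translated into limits on di-tau production in the universality classes of
Ref.~\cite{HLRT}. Over most of the $\Upsilon(2S)$ and $\Upsilon(3S)$ windows the allowed
di-tau cross section falls one to two orders of magnitude below the top of the range found
there. In each window, a boson that supplies a tenth of the peak is confined to within about
4 MeV of the $\Upsilon$ mass.

The closest earlier work is that of Haisch and Kamenik \cite{HK}, who refitted a published
LHCb spectrum with an additional resonance. They obtained limits of a few picobarns, except
in regions of about 0.2 GeV around the peaks, where their limits are weaker. Their fit holds
the peak positions fixed, and so does not address the degeneracy between a signal and a
displacement. The subsequent dedicated LHCb search \cite{LHCbSearch} omits all masses at
which the signal yield is correlated by more than 20\% with an $\Upsilon$ yield. To our
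knowledge the limits below are the first in these windows that allow for the uncertainty in
the peak positions. Comparing peak positions between decay channels is an established idea
in Higgs physics \cite{GJK,DixonLi}, and the estimating equation used below is standard in
statistics \cite{Huber}. A 9.5 GeV pseudoscalar has also been studied in Ref.~\cite{BSW}.
That paper and Ref.~\cite{HLRT} refer to a CMS measurement of $\Upsilon \to \tau\tau$ which
is not part of the revised version of Ref.~\cite{CMStautau}. No di-tau data are used here.

\section{Displacement of a Di-Muon Peak by a New Boson}

Consider a single new boson $\varphi$ of mass $m_\varphi$ that decays promptly to di-muons.
Its natural width is for now taken to be negligible compared with the mass resolution, so
that it has the same line shape $L$ as the nearby $\Upsilon(nS)$ of mass $M_n$. Interference
with the $\Upsilon(nS)$, whose natural widths are tens of keV, is neglected. The expected
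spectrum near the peak is
\beq
\frac{dN}{dm} = N_n \, L(m-M_n) + N_\varphi \, L(m-m_\varphi) + B
\label{spectrum}
\eeq
where $B$ is the continuum. Let $\mu_n$ be the peak position returned by a fit to this
spectrum that ignores the boson. The signal strength, peak displacement and mass offset
are defined by
\beq
f = \frac{N_\varphi}{N_n} \, , \qquad
\delta_n = \mu_n - M_n \, , \qquad
\Delta = m_\varphi - \mu_n \, .
\eeq
The position fitted in an actual data set scatters about $\mu_n$ with the statistical
uncertainty of the fit.

For offsets small compared with the resolution $\sigma$ the displacement is universal.
Expanding the two resonant terms in (\ref{spectrum}) about $\mu_n$ gives
\beq
(N_n + N_\varphi) \, L + (N_n \delta_n - N_\varphi \Delta) \, L'
+ \tfrac12 (N_n \delta_n^2 + N_\varphi \Delta^2) \, L'' + \dots
\eeq
with all functions evaluated at $m-\mu_n$. If $\delta_n = f\Delta$, the spectrum is that of
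a single peak at $\mu_n$ up to terms of second order. Any regular fit that recovers the
position of a pure peak therefore returns
\beq
\delta_n = f \, \Delta \, \big[ 1 + {\cal O}(\Delta/\sigma) \big] \, .
\label{linear}
\eeq
This holds for any smooth line shape, including its radiative tail, and for any choice of
floating parameters. It also shows that the sensitivity of a search close to a peak depends
on independent knowledge of where the peak should be.

At larger offsets the fit gives less weight to the signal events, and the displacement is
smaller than $f\Delta$. To bound this loss, consider an extended maximum likelihood fit with
model $\hat N \hat L(m-\mu_n) + \hat B$, over a range that contains the peak and with a flat
continuum. Stationarity of the likelihood with respect to $\mu_n$ is the condition
\beq
\int dm \; \psi(m-\mu_n) \, \frac{dN}{dm} = 0 \, , \qquad
\psi(x) = - \frac{\hat L'(x)}{\hat L(x) + \hat B/\hat N} \, .
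\label{score}
\eeq
The fitted yield, shape and continuum need not equal the true ones. Whatever values they
take, they enter only through $\psi$. For symmetric line shapes $\psi$ is odd and the
continuum drops out. Inserting (\ref{spectrum}) then gives
\beq
f \, \Psi(\Delta) = \Psi(\delta_n) \, , \qquad
\Psi(d) = \int dx \; \psi(x) \, L(x-d) \, ,
\label{balance}
\eeq
where the response function $\Psi$ is also odd. No expansion in $f$ or $\Delta$ has been
made.

Now let $L$ and $\hat L$ be arbitrary, and possibly different, mixtures of centered
Gaussians with widths no smaller than $\sigma_0$. This class allows for a resolution that
varies from event to event, and for symmetric power-law tails. It is proved in Appendix A
that for every $\hat B \geq 0$ and $d \geq 0$
\beq
R(d) \; \leq \; \frac{\Psi(d)}{\Psi'(0)} \; \leq \; d \, , \qquad
R(d) \equiv d \, \exp\left( - \frac{d^2}{4\sigma_0^2} \right) .
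\label{sandwich}
\eeq
For a single Gaussian of width $\sigma_0$ the upper bound is attained without continuum,
and the lower bound is approached when the continuum dominates. Neither can therefore be
improved within the class. Applying the lower bound to the left side of (\ref{balance}) and
the upper bound to the right side shows that $\delta_n$ has the sign of $\Delta$, and that
\beq
f \; \leq \; \frac{|\delta_n|}{|\Delta|} \,
\exp\left( \frac{\Delta^2}{4\sigma_0^2} \right) .
\label{master}
\eeq
A limit on the displacement is thus a limit on the signal, with $\sigma_0$ as the only other
input. For a boson with natural width $\Gamma$, Appendix A shows that
$f \leq |\delta_n| / R_\Gamma$ whenever the quantity
\beq
R_\Gamma = R(|\Delta|) - \frac{\Gamma}{2} \,
\min\left( 1 \, , \, \frac{2|\Delta|}{\sqrt{\pi}\,\sigma_0} \right)
\label{width}
\eeq
is positive.

The LHCb fit \cite{LHCbMass} is not exactly of this form. It uses Gaussian cores with
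asymmetric power-law tails and a cubic continuum. The tail parameters float and are shared
between the three peaks, and the widths scale with mass. None of these features changes the
leading term (\ref{linear}). Beyond that term, applying (\ref{master}) to the LHCb fit is an
approximation, for which there are three supporting considerations. First, a typical
one-sided tail changes the response by about 7\% at $|\Delta| = \sigma$, as evaluated in
Appendix A. Second, to the extent that $\psi$ has the same form for all three peaks, a pull
on the shared shape parameters moves each peak in proportion to its mass. Such a motion
cancels in the observables of the next section. Third, the published fit-model uncertainty,
which is included below, covers refits with constrained tails and with other continuum
shapes. These considerations are not a proof, and the numerical results are restricted to
$|\Delta| \leq 100$ MeV for this reason.

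\section{Limits from Bottomonium Mass Splittings}

The measurements of Ref.~\cite{LHCbMass} use 9 fb$^{-1}$ of proton-proton collisions at 7, 8
and 13 TeV. The inclusive di-muon fit contains 14.6, 3.7 and 1.8 million $\Upsilon(1S)$,
$\Upsilon(2S)$ and $\Upsilon(3S)$ decays. The same paper determines the splittings
$S_{21} = M_2 - M_1$ and $S_{32} = M_3 - M_2$ from di-pion cascades. Di-muons from a new
boson can enter the cascade selection only in combination with unrelated pions, and so add
to its smooth background. The inputs are collected in Table 1, together with the
$\Upsilon(1S)$ mass from electron-positron colliders \cite{PDG}.

\begin{table}[t]
\begin{center}
\begin{tabular}{crccccc}
Quantity & Value & Statistical & Momentum & Radiative & Fit & Other \\
 & & & Scale & Correction & Model & \\[6pt]
$\mu_1$ & 9460.37 & 0.01 & (2.8) & 0.13 & 0.35 & 0.02 \\
$\mu_2 - \mu_1$ & 562.71 & 0.04 & (0.17) & 0.03 & 0.10 & -- \\
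$\mu_3 - \mu_2$ & 331.77 & 0.07 & (0.10) & 0.03 & 0.02 & -- \\[6pt]
$S_{21}$ & 562.85 & 0.03 & 0.120 & 0.003 & 0.008 & 0.022 \\
$S_{32}$ & 331.88 & 0.03 & 0.033 & 0.002 & 0.002 & 0.028 \\[6pt]
$M_1$ & 9460.4\phantom{0} & -- & -- & -- & -- & 0.1
\end{tabular}
\caption{Inclusive di-muon peak positions and di-pion cascade splittings from LHCb
\cite{LHCbMass}, and the $\Upsilon(1S)$ mass \cite{PDG}, with their uncertainties in MeV.
For the LHCb entries the last column combines the energy loss correction and, for the
cascades, the external mass constraint. Uncertainties in parentheses cancel in
(\ref{D21}) and (\ref{D32}).}
\end{center}
\end{table}

The absolute peak positions are limited by the muon momentum scale to a precision of about
3 MeV. With a relative scale error $\epsilon$ the measured positions are
$\mu_n = (1+\epsilon) M_n + \delta_n$. Two combinations are independent of $\epsilon$,
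\begin{align}
D_{21} &\equiv (\mu_2 - \mu_1) - S_{21} - \frac{S_{21}}{M_1} (\mu_1 - M_1)
 = \delta_2 - \frac{M_2}{M_1} \, \delta_1 \, , \label{D21} \\
D_{32} &\equiv (\mu_3 - \mu_2) - S_{32} - \frac{S_{32}}{M_1} (\mu_1 - M_1)
 = \delta_3 - \delta_2 - \frac{S_{32}}{M_1} \, \delta_1 \, , \label{D32}
\end{align}
where $S_{21}/M_1 = 0.0595$ and $S_{32}/M_1 = 0.0351$. Both vanish in the SM. The scale
uncertainty of the cascades is kept in full, so nothing is assumed about the relation
between the pion and muon calibrations. The correlations of the radiative and fit-model
uncertainties between $\mu_1$ and the splittings are not published, so within each of these
two sources the contributions are added linearly. With the three systematic cascade
entries and the external constraint in each row of Table 1 combined in quadrature, the
variances in MeV$^2$ are
\begin{align}
{\rm Var}\, D_{21} &= 0.04^2 + 0.038^2 + 0.121^2 + 0.006^2 + 0.03^2 + 0.122^2 \, , \nonumber \\
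{\rm Var}\, D_{32} &= 0.07^2 + 0.035^2 + 0.032^2 + 0.004^2 + 0.03^2 + 0.044^2 \, .
\end{align}
The terms are in order the di-muon statistical, radiative and fit-model uncertainties, the
remaining uncertainty of $\mu_1 - M_1$, and the cascade statistical and systematic
uncertainties. The results are consistent with zero,
\beq
D_{21} = -0.14 \pm 0.18 ~{\rm MeV} \, , \qquad
D_{32} = -0.11 \pm 0.10 ~{\rm MeV} \, .
\label{Dvalues}
\eeq

A boson within 100 MeV of one peak has little effect on the other two, and that effect is
neglected. When the boson lies between two peaks, its two pulls reduce their splitting
together, so the neglect is conservative. The three windows then give
$\delta_1 = -(M_1/M_2) D_{21} = 0.13 \pm 0.17$ MeV, $\delta_2 = -D_{32}$, and
$\delta_3 = D_{32}$ respectively. Since the sign of $\delta_n$ is fixed by the mass
hypothesis, one-sided limits are appropriate. They are set 1.645 standard deviations beyond
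the central value, or beyond zero if the central value has the opposite sign. For Gaussian
uncertainties this has at least 95\% coverage, and gives
\beq
-0.29 < \delta_1 < 0.42 \, , \qquad
-0.17 < \delta_2 < 0.28 \, , \qquad
-0.28 < \delta_3 < 0.17
\label{deltas}
\eeq
in MeV, where each endpoint applies to a boson on the corresponding side of the peak.

The LHCb di-muon resolution is about 0.5\% \cite{LHCbSearch}, or 47 to 52 MeV at the three
peaks. The smaller value $\sigma_0 = 40$ MeV is used here. Taking the weaker side of each
interval in (\ref{deltas}), the bound (\ref{master}) becomes
\beq
f \; < \; \frac{(0.42 \, , \, 0.28 \, , \, 0.28) ~{\rm MeV}}{|\Delta|} \,
\exp\left[ \left( \frac{\Delta}{80~{\rm MeV}} \right)^2 \right]
\label{result}
\eeq
near the $\Upsilon(1S,2S,3S)$ at 95\% confidence level. This is the main result. The
function $R$ takes the values 3.0, 9.8, 22.7, 34.3 and 21.0 MeV at offsets of 3, 10, 25, 57
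and 100 MeV, with its maximum near 57 MeV. Lowering $\sigma_0$ to 35 MeV would weaken the
limit by factors of 1.03, 1.17 and 1.6 at the last three offsets.

The limit (\ref{result}) refers to selected events and makes no assumption about spin or
production. It may be converted to a cross section using the measured values
\beq
\sigma(pp \to \Upsilon(1S,2S,3S)) \cdot {\rm Br}(\Upsilon \to \mu\mu)
= (4.69 \, , \, 1.13 \, , \, 0.56) ~{\rm nb}
\label{xsec}
\eeq
at 13 TeV for $2 < y < 4.5$ and $p_T < 15$ GeV, which have 6\% uncertainties \cite{LHCb13}.
The conversion assumes that the boson has the same selection efficiency and dependence on
collision energy as the $\Upsilon$. This is appropriate for an isotropically decaying state
produced from gluons at the same mass. For other cases the limits scale with the efficiency
ratio. The results are shown in Table 2.

\begin{table}[t]
\begin{center}
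\begin{tabular}{llcccc}
 & & \multicolumn{4}{c}{$|\Delta|$ [MeV]} \\
Peak & Upper Limit on & 3--100 & 10--100 & 25--100 & 57 \\[6pt]
$\Upsilon(1S)$ & $f$ [\%] & 14 & 4.3 & 2.0 & 1.2 \\
 & $\sigma \cdot {\rm Br}(\mu\mu)$ [pb] & 660 & 200 & 94 & 57 \\
 & $\sigma \cdot {\rm Br}(\tau\tau)$ [nb] & 180 & 54 & 25 & 16 \\[6pt]
$\Upsilon(2S)$ & $f$ [\%] & 9.3 & 2.8 & 1.3 & 0.82 \\
 & $\sigma \cdot {\rm Br}(\mu\mu)$ [pb] & 110 & 32 & 15 & 9.2 \\
 & $\sigma \cdot {\rm Br}(\tau\tau)$ [nb] & 29 & 8.7 & 4.1 & 2.5 \\[6pt]
$\Upsilon(3S)$ & $f$ [\%] & 9.3 & 2.8 & 1.3 & 0.82 \\
 & $\sigma \cdot {\rm Br}(\mu\mu)$ [pb] & 52 & 16 & 7.5 & 4.6 \\
 & $\sigma \cdot {\rm Br}(\tau\tau)$ [nb] & 14 & 4.3 & 2.0 & 1.2
\end{tabular}
\caption{Limits at 95\% confidence level on a narrow boson at mass offset $\Delta$ from an
$\Upsilon$ peak. Each entry holds throughout the stated range and for either sign of
$\Delta$. Cross sections are at 13 TeV for $2<y<4.5$ and $p_T<15$ GeV. The di-tau limits
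apply to spin-zero bosons with $g_{\varphi\tau\tau} = g_{\varphi\mu\mu}$.}
\end{center}
\end{table}

A direct comparison with Ref.~\cite{HK} is possible at 9.4 GeV, where that paper quotes a
limit of 38.4 pb at 8 TeV. The forward $\Upsilon(1S)$ di-muon cross section at this energy
is 3.28 nb \cite{LHCb8}. Their limit therefore corresponds to $f|\Delta| \simeq 0.7$ MeV,
which is a quarter of the uncertainty in the absolute peak position that their fit holds
fixed. Here $\Delta = -60$ MeV, and (\ref{master}) and (\ref{deltas}) give $f < 0.85\%$, or
28 pb, with that uncertainty accounted for. Near the $\Upsilon(2S)$ and $\Upsilon(3S)$,
limits of 5 to 15 pb now extend to within 25 MeV of the peaks.

One feature of the inputs deserves mention. The BaBar value $S_{21} = 562.17 \pm 0.09$ MeV
\cite{BaBarMass} differs from the LHCb cascade value by about four standard deviations, as
noted in Ref.~\cite{LHCbMass}. A di-muon resonance cannot account for this, since both are
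cascade measurements. The LHCb values are used above because they come from the same
detector and data as the di-muon fit. Using instead the BaBar $S_{21}$ and the older value
$S_{32} = 331.50 \pm 0.13$ MeV \cite{PDG} gives $D_{21} = 0.54 \pm 0.16$ MeV and
$D_{32} = 0.27 \pm 0.16$ MeV. The numerators in (\ref{result}) would then be
$(0.76,\,0.53,\,0.53)$ MeV, so every entry in Table 2 would weaken by less than a factor of
two.

\subsection{Bosons Degenerate with a Peak}

The displacement vanishes for exact degeneracy. In terms of the share $x = f/(1+f)$ of the
peak that is due to the boson, (\ref{linear}) reads $\delta_n = x \, (m_\varphi - M_n)$. A
boson with $x > 0.1$ must therefore lie within 4.2 MeV of the $\Upsilon(1S)$, or within
2.8 MeV of the $\Upsilon(2S)$ or $\Upsilon(3S)$. For $x > 0.5$ these distances are below
1 MeV. Two weaker constraints, which rest on further assumptions, apply in the remaining
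intervals around the two upper peaks.

The first uses cascade rates. ATLAS observed $34300 \pm 800$ and $11600 \pm 1300$ decays of
the $\Upsilon(2S)$ and $\Upsilon(3S)$ to $\Upsilon(1S)\pi^+\pi^-$ at 8 TeV. It expected
$33300 \pm 2500$ and $11400 \pm 1500$ by extrapolation of its di-muon cross sections
\cite{ATLASXb}. A degenerate boson inflates only the expectation, so the ratio of observed
to expected yields is $1-x$. Adding uncertainties of 9\% and 10\% for the di-muon branching
ratios \cite{PDG}, the ratios are $1.03 \pm 0.12$ and $1.02 \pm 0.20$. Provided the
extrapolation holds, this gives $x < 0.20$ and $x < 0.33$ in the ATLAS acceptance.

The second uses the suppression of bottomonium in lead-lead collisions. The nuclear
modification factor of a peak is at least $x R_{AA}^\varphi$, where $R_{AA}^\varphi$ is that
of the boson. CMS finds $R_{AA} < 0.096$ for the $\Upsilon(3S)$ peak at 95\% confidence level
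\cite{CMSPbPb}, so $x < 0.096/R_{AA}^\varphi$ in that acceptance. A colorless boson produced
at short distances has $R_{AA}^\varphi$ of order unity. This need not be true of a boson
produced mainly through mixing with bottomonium.

\section{Spin-Zero Scalar or Pseudoscalar Bosons}

The universality classes of Ref.~\cite{HLRT} contain a scalar $\phi$ or pseudoscalar
$\varpi$ with mass-proportional couplings to leptons,
\beq
- \, g_{\phi\ell\ell} \, \frac{m_\ell}{v} \, \phi \, \bar\ell \ell
\qquad {\rm or} \qquad
- \, g_{\varpi\ell\ell} \, \frac{m_\ell}{v} \, \varpi \, \bar\ell \, i\gamma_5 \, \ell \, ,
\eeq
where $v \simeq 246$ GeV. For $\varphi = \phi$ or $\varpi$, the ratio of di-tau to di-muon
partial widths is
\beq
K = \frac{g_{\varphi\tau\tau}^2}{g_{\varphi\mu\mu}^2} \,
\frac{\bar m_\tau^2}{\bar m_\mu^2}
\left( 1 - \frac{4 m_\tau^2}{m_\varphi^2} \right)^{n_\varphi/2} ,
\eeq
with $n_\phi = 3$, $n_\varpi = 1$, and running masses $\bar m_\ell$. The lepton coefficients
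are independent of flavor in all of the one and two Higgs doublet mixing models of
Ref.~\cite{HLRT}. In that case $K \simeq 235$ for a scalar and $K \simeq 270$ for a
pseudoscalar, within 3\% across the three windows. The di-tau entries in Table 2 are the
di-muon entries multiplied by 270. For flavor dependent coefficients they scale as
$g_{\varphi\tau\tau}^2 / g_{\varphi\mu\mu}^2$.

These limits do not involve a calculation of the production cross section or total decay
rate. This matters because the bottom quark loop is non-perturbative in this mass region,
where the boson mixes with $\eta_b$ or $\chi_{b0}$ states \cite{DH,HK}. Mixing rescales the
di-tau and di-muon amplitudes by the same factor, and leaves $K$ unchanged.

The quantity targeted by the test proposed in Ref.~\cite{HLRT} is the di-tau excess
relative to the sum of the $\Upsilon$ di-muon rates. Dividing by the sum of (\ref{xsec})
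gives, in the forward region and for $25 \leq |\Delta| \leq 100$ MeV,
\beq
\frac{\sigma(pp \to \varphi) \cdot {\rm Br}(\varphi \to \tau\tau)}
{\sum_n \sigma(pp \to \Upsilon(nS)) \cdot {\rm Br}(\Upsilon(nS) \to \mu\mu)}
\; < \; (4.0 \, , \, 0.64 \, , \, 0.32) \, .
\eeq
Near the $\Upsilon(3S)$, existing data are thus already as constraining as a forward
di-tau to di-muon comparison with a total uncertainty of 20\%.

Comparison with total cross sections requires the fraction of bosons produced in the forward
region. Ref.~\cite{HK} finds 0.23 for a similar region at 8 TeV, and 0.2 is taken here as an
estimate. For the same offsets the total di-tau cross section is then below roughly
$(130,\,20,\,10)$ nb. The class with the largest rates in Ref.~\cite{HLRT} has
$g_{\varphi\tau\tau} = g_{\varphi bb} \equiv g$, and includes the type II model at large
$\tan\beta$. For a 10 GeV pseudoscalar that paper finds a total di-tau cross section of
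$1.28 \, g^2$ nb, of which $0.018 \, g^2$ nb has $p_T > 20$ GeV and $|y| < 1.2$. With these
perturbative values, which are only indicative near bottomonium states, the limits become
\beq
g \lesssim (10 \, , \, 4.0 \, , \, 2.8) \, , \qquad
\sigma \cdot {\rm Br}(\tau\tau) \cdot {\rm Acc} \lesssim (1.8 \, , \, 0.3 \, , \, 0.14)
~{\rm nb} \, .
\eeq
The scalar limits are slightly stronger. The range previously considered extends to
$g \sim m_t/m_b$ and many nanobarns. Large couplings do not escape through their larger
di-tau width of $0.02 \, g^2$ MeV. At $g = 30$ this width weakens the limits by less than a
factor of two according to (\ref{width}), while the predicted cross section exceeds 1000 nb.
The classes produced only through top quarks or heavy vector-like quarks have cross sections
of at most a few nanobarns in Ref.~\cite{HLRT}, and are not constrained.

Radiative $\Upsilon$ decays give independent limits on bosons that couple to bottom quarks
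\cite{BaBarRad,Domingo}, and these can be stronger than the present ones in the two lower
windows. The BaBar di-tau search \cite{BaBarRad} ends at 10.10 GeV, and does not reach the
$\Upsilon(3S)$ window. For the 9.5 GeV pseudoscalar of Ref.~\cite{BSW}, (\ref{result}) gives
$f < 1.4\%$. That paper estimates a contribution of $(6 \pm 3)\%$ to the $\Upsilon(1S)$ peak
at high transverse momentum. A similar fraction in the forward region is disfavored, but the
forward fraction in that model has not been calculated here.

The second kind of signal considered in Ref.~\cite{HLRT} is a bottomonium state with an
enhanced di-tau decay mode. The spin-zero states $\eta_b(1S)$ and $\eta_b(2S)$ lie at
$\Delta \simeq -62$ and $-24$ MeV, with widths of about 10 MeV and below 24 MeV \cite{PDG}.
Equation (\ref{width}) gives $R_\Gamma = 29$ and 14 MeV. Taken one at a time, their forward
di-muon cross sections are below 47 and 14 pb. If their leptonic decays arise from
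mass-proportional couplings, the forward di-tau cross sections are below 13 and 3.8 nb.

\section{Conclusions}

The mass windows around the $\Upsilon(nS)$ peaks are not closed to di-muon searches. A boson
inside one of them displaces the fitted peak, and di-pion cascades provide a reference that
the boson does not affect. The displacement is $f\Delta$ at small offsets for any line
shape, and is bounded from below at all offsets for Gaussian mixtures. Published LHCb mass
splittings then limit the boson to one or two percent of the neighboring peak over most of
each window. For spin-zero bosons with mass-proportional couplings this removes the upper
part of the di-tau signal range of Ref.~\cite{HLRT}, by one to two orders of magnitude near
the $\Upsilon(2S)$ and $\Upsilon(3S)$ and by a smaller factor near the $\Upsilon(1S)$.

The numerical limits are a recast of a published fit. Beyond leading order in the offset
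they rely on the line shape approximation of Section 2. A refit of the LHCb data, with a
signal component and with the splittings constrained by the cascades, would remove this
approximation and could also use the shapes of the peaks.

Several cases remain open. A boson within a few tenths of an MeV of the $\Upsilon(1S)$ is not
constrained by any of the arguments given here. Neither is a boson with no coupling to
muons, nor one with a total di-tau cross section at the nanobarn level. These are the cases
in which a dedicated test of di-lepton universality has the most to add.

\appendix

\section{Peak Response Function}

Let $G_s$ be the normalized centered Gaussian of width $s$. The true and fitted line shapes
are $L = \int dP(s) \, G_s$ and $\hat L = \int d\hat P(s) \, G_s$, where both probability
measures are supported on $s \geq \sigma_0$. With $b = \hat B/\hat N \geq 0$, the weight in
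(\ref{score}) is $\psi(x) = x \, h(x)$, where
\beq
h(x) = \frac{\int d\hat P(s) \, s^{-2} \, G_s(x)}{\hat L(x) + b}
\eeq
is even and positive. It has two monotonicity properties for $x > 0$.

First, $h$ is non-increasing. It is the product of $\hat L/(\hat L + b)$, which is
non-increasing, and the mean of $s^{-2}$ in the probability measure
$d\hat P(s) \, G_s(x)/\hat L(x)$. The derivative of this mean with respect to $x$ is $-x$
times the variance of $s^{-2}$ in the same measure, and so is not positive.

Second, $h(x) \, e^{x^2/2\sigma_0^2}$ is non-decreasing. Each term
$G_s(x) \, e^{x^2/2\sigma_0^2}$ in its numerator is non-decreasing because
$s \geq \sigma_0$, and its denominator is decreasing.

Consider now the response $\Psi_s(d) = \int dx \, \psi(x) \, G_s(x-d)$ to one component of
the true line shape. Using
$G_s(x-d) - G_s(x+d) = 2 \, G_s(x) \, e^{-d^2/2s^2} \sinh(xd/s^2)$ gives
\beq
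\frac{\Psi_s(d)}{\Psi_s'(0)} = d \, e^{-d^2/2s^2}
\left\langle \frac{\sinh(xd/s^2)}{xd/s^2} \right\rangle_h ,
\label{ratio}
\eeq
where the average is over $x>0$ with weight $x^2 \, h(x) \, G_s(x)$. The function being
averaged increases with $x$. For any two non-decreasing functions $u$ and $w$, averaging
$[u(x)-u(x')][w(x)-w(x')] \geq 0$ over independent $x$ and $x'$ gives Chebyshev's inequality
$\langle u w \rangle \geq \langle u \rangle \langle w \rangle$. Multiplying the weight by a
positive non-decreasing function therefore cannot lower the average in (\ref{ratio}). By the
two properties of $h$, the ratio (\ref{ratio}) lies between its values for
$h = e^{-x^2/2\sigma_0^2}$ and for $h = 1$. In these two cases $\Psi_s$ is an elementary
Gaussian integral, and for $d \geq 0$
\beq
d \, \exp\left( - \frac{d^2}{2(s^2+\sigma_0^2)} \right)
\; \leq \; \frac{\Psi_s(d)}{\Psi_s'(0)} \; \leq \; d \, .
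\eeq
The left side is at least $R(d)$ since $s \geq \sigma_0$. Multiplying by
$\Psi_s'(0) > 0$ and integrating over $dP(s)$ proves (\ref{sandwich}).

For a boson with a natural width, $L$ in the signal term is convolved with a normalized
Lorentzian $\Lambda$ of full width $\Gamma$. For $\Delta > 0$ the factor $\Psi(\Delta)$ in
(\ref{balance}) is then replaced by
\beq
\int_0^\infty du \; \Psi(u) \, \big[ \Lambda(u-\Delta) - \Lambda(u+\Delta) \big] \, .
\eeq
The bracket is non-negative, so the lower bound (\ref{sandwich}) may be inserted under the
integral. The result is $\Psi'(0)$ times the convolution of $R$ with $\Lambda$, which in
Fourier representation is
\beq
\frac{4\sigma_0^3}{\sqrt{\pi}} \int_0^\infty dk \; k \,
e^{-\sigma_0^2 k^2 - \Gamma k/2} \, \sin k\Delta \, .
\eeq
This equals $R(\Delta)$ at $\Gamma = 0$. The inequalities
$0 \leq 1 - e^{-\Gamma k/2} \leq \Gamma k/2$ and $|\sin k\Delta| \leq \min(1, k\Delta)$ bound
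its change with $\Gamma$ by the smaller of $\Gamma/2$ and
$\Gamma\Delta/(\sqrt{\pi}\,\sigma_0)$. This proves (\ref{width}).

The size of the effect of an asymmetric tail can be seen in an example. In units of the core
width take $\hat L = L$ with $L = G_1(x)$ for $x > -2$ and $L = G_1(2)/(-3-2x)$ for $x < -2$,
which join with continuous slope. The overall normalization cancels. Without continuum,
\beq
\Psi'(0) = \int dx \, \frac{L'^{\,2}}{L} = 0.92 \, , \qquad
\Psi''(0) = - \frac12 \int dx \, \frac{L'^{\,3}}{L^2} = \frac73 \, G_1(2) = 0.126 \, ,
\eeq
so that $\Psi(d)/\Psi'(0) = d + 0.07 \, d^2 + \dots$ When the continuum dominates,
$\psi \propto -L'$ and $\Psi$ is proportional to the derivative of the autocorrelation of
$L$. It is then odd for any line shape, and the quadratic term is absent.

\begin{thebibliography}{99}

\bibitem{HLRT}
C.~Houghton, A.~Lath, J.~Reichert and S.~Thomas,
``Signals of New Resonances from Di-Lepton Non-Universality in the Bottomonium Mass Region
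at the Large Hadron Collider,'' [arXiv:2605.31357].

\bibitem{LHCbMass}
LHCb Collaboration,
``Observation of muonic Dalitz decays of $\chi_b$ mesons and precise spectroscopy of
hidden-beauty states,'' JHEP \textbf{10}, 122 (2024) [arXiv:2408.05134].
The inputs are from Tables 1, 2 and 4 and Eqs.~(7) and (9).

\bibitem{HK}
U.~Haisch and J.~F.~Kamenik,
``Searching for new spin-0 resonances at LHCb,''
Phys. Rev. D \textbf{93}, 055047 (2016) [arXiv:1601.05110].

\bibitem{LHCbSearch}
LHCb Collaboration,
``Search for a dimuon resonance in the $\Upsilon$ mass region,''
JHEP \textbf{09}, 147 (2018) [arXiv:1805.09820].

\bibitem{GJK}
J.~F.~Gunion, Y.~Jiang and S.~Kraml,
``Could two NMSSM Higgs bosons be present near 125 GeV?,''
Phys. Rev. D \textbf{86}, 071702 (2012) [arXiv:1207.1545].

\bibitem{DixonLi}
L.~J.~Dixon and Y.~Li,
``Bounding the Higgs Boson Width Through Interferometry,''
Phys. Rev. Lett. \textbf{111}, 111802 (2013) [arXiv:1305.3854].

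\bibitem{Huber}
P.~J.~Huber,
``Robust Estimation of a Location Parameter,''
Ann. Math. Statist. \textbf{35}, 73 (1964).

\bibitem{BSW}
M.~R.~Buckley, D.~Shih and I.~R.~Wang,
``Hiding in the Shadow of the Upsilon: Ditaus from a Light Pseudoscalar,''
[arXiv:2605.29289].

\bibitem{CMStautau}
CMS Collaboration,
``Search for low-mass resonances decaying to $\tau\tau$ in proton-proton collisions at
$\sqrt{s} = 13.6$ TeV,'' [arXiv:2605.25103].

\bibitem{PDG}
S.~Navas \textit{et al.} [Particle Data Group],
``Review of Particle Physics,'' Phys. Rev. D \textbf{110}, 030001 (2024).

\bibitem{LHCb13}
LHCb Collaboration,
``Measurement of $\Upsilon$ production in $pp$ collisions at $\sqrt{s} = 13$ TeV,''
JHEP \textbf{07}, 134 (2018) [arXiv:1804.09214].

\bibitem{LHCb8}
LHCb Collaboration,
``Forward production of $\Upsilon$ mesons in $pp$ collisions at $\sqrt{s} = 7$ and 8 TeV,''
JHEP \textbf{11}, 103 (2015) [arXiv:1509.02372].

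\bibitem{BaBarMass}
J.~P.~Lees \textit{et al.} [BaBar],
``Study of di-pion bottomonium transitions and search for the $h_b(1P)$ state,''
Phys. Rev. D \textbf{84}, 011104 (2011) [arXiv:1105.4234].

\bibitem{ATLASXb}
ATLAS Collaboration,
``Search for the $X_b$ and other hidden-beauty states in the $\pi^+\pi^-\Upsilon(1S)$
channel at ATLAS,'' Phys. Lett. B \textbf{740}, 199 (2015) [arXiv:1410.4409].

\bibitem{CMSPbPb}
CMS Collaboration,
``Measurement of nuclear modification factors of $\Upsilon(1S)$, $\Upsilon(2S)$, and
$\Upsilon(3S)$ mesons in PbPb collisions at $\sqrt{s_{\rm NN}} = 5.02$ TeV,''
Phys. Lett. B \textbf{790}, 270 (2019) [arXiv:1805.09215].

\bibitem{DH}
M.~Drees and K.~Hikasa,
``Heavy-quark thresholds in Higgs-boson physics,''
Phys. Rev. D \textbf{41}, 1547 (1990).

\bibitem{BaBarRad}
B.~Aubert \textit{et al.} [BaBar],
``Search for a low-mass Higgs boson in $\Upsilon(3S) \to \gamma A^0$,
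$A^0 \to \tau^+\tau^-$ at BABAR,''
Phys. Rev. Lett. \textbf{103}, 181801 (2009) [arXiv:0906.2219].

\bibitem{Domingo}
F.~Domingo,
``Updated constraints from radiative $\Upsilon$ decays on a light CP-odd Higgs,''
JHEP \textbf{04}, 016 (2011) [arXiv:1010.4701].

\end{thebibliography}
\end{document}
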